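\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diste}{\mathsf{dist}_e}
\newcommand{\distd}{\mathsf{dist}_\Delta}
\newcommand{\pb}[1]{\textnormal{\textsc{#1}}}
\newcommand{\rel}{\pb{Sidestep}}
\newcommand{\F}{\mathbb F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hardness Radii without Strong Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an algorithm may edit its $n$-vertex input graph before solving a problem on it.
Bonnet proved that \pb{Independent Set}, \pb{Clique}, \pb{Vertex Cover}, \pb{Coloring}, and \pb{Clique Cover} become easy with $n^{1/2}$ edits per vertex or $n^{4/3}$ edits in total, and stay NP-hard for all smaller exponents.
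His lower bounds rest on the $n^{1-\varepsilon}$-inapproximability of the independence number and of the chromatic number.

We give a proof that needs neither result.
It consists of one graph, defined on polynomials of degree at most three, and one averaging argument.
Eight of the ten lower bounds follow directly from the NP-hardness of \pb{3-Coloring}.
The other two use only the basic PCP theorem.
We also give a short proof that \pb{Hamiltonian Cycle} stays NP-hard with $n^{1-\beta}$ edits for every $\beta>0$, which was known for $n^{1/2-\beta}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An examiner who expects a candidate to drift away from the question can prepare for it, by choosing a question whose close variants all have the same answer.
Bonnet~\cite{Bonnet} studied how much drift NP-hard graph problems can tolerate in this way, and found the exact exponents for five of them.
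He took his hard questions from some of the deepest results on the hardness of approximation.
In this paper we build them by hand.
We first recall his framework.

\medskip
\textbf{Sidestep.}
Let $\Pi$ be a graph problem, $\dist$ a distance between its instances, and $d$ a function, called the \emph{radius}.

\begin{center}
\fbox{\parbox{0.92\linewidth}{$\rel(\Pi,\dist,d)$\\
\textbf{Input:} An instance $I$ of $\Pi$, whose graph has $n$ vertices.\\
\textbf{Output:} Any instance $I'$ such that $\dist(I,I')\le d(n)$, and a correct answer for $I'$.}}
\end{center}

\textbf{Considered metrics.}
Let $G$ and $H$ be graphs with a common vertex set.
A pair of vertices is \emph{edited} if it is an edge of exactly one of them.
Then $\diste(G,H)$ counts the edited pairs, and $\distd(G,H)$ is the largest number of edited pairs at a single vertex.
Neither the vertex set nor the threshold $k$ of an instance $(G,k)$ may be changed.

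\medskip
\textbf{Hardness radius.}
The problem $\Pi$ has \emph{hardness radius $n^{\gamma-o(1)}$} under $\dist$ when two conditions hold.
First, $\rel(\Pi,\dist,n^\gamma)$ is in FP, that is, solvable in polynomial time.
Second, $\rel(\Pi,\dist,n^{\gamma-\beta})$ is NP-hard under polynomial-time Turing reductions for each $\beta\in(0,\gamma]$.

All our reductions are deterministic and \emph{robust}: every instance within the radius of the one we build has the same yes/no answer as the source instance.
One call to \rel\ then decides the source instance.

\subsection{Related concepts}

We describe the earlier proof and the origin of the ideas that we borrow.

\medskip
\textbf{Hardness of approximation.}
Bonnet starts from the NP-hardness of distinguishing graphs with independence number at most $n^\varepsilon$ from those where it is at least $n^{1-\varepsilon}$, and from the same statement for the chromatic number.
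Four separate elementary arguments then show that the edits cannot close these gaps.
The gaps are due to H{\aa}stad~\cite{Hastad} and to Feige and Kilian~\cite{FK}, whose reductions were derandomized by Zuckerman~\cite{Zuckerman}.
On top of the PCP theorem~\cite{AS,ALMSS}, their proofs involve parallel repetition, long-code tests with few amortized free bits, a covering version of these tests, and explicit dispersers.
We use none of these additional tools.

Our starting point, Lemma~\ref{lem:source}, is made of standard parts: the conflict graph of Feige et al.~\cite{FGLSS}, a very simple case of the covering idea of~\cite{FK}, and a graph product.

\medskip
\textbf{Percolated and resilient instances.}
Reichman and Shinkar~\cite{RS} design reductions that survive \emph{random} deletions.
They use blow-ups, as well as the gap of~\cite{FK} between small chromatic number and small independence number.
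Kun and Reyzin~\cite{KR} study the coloring of graphs that stay colorable after any few edge additions.
In our setting, an adversary both adds and deletes polynomially many edges.

\medskip
\textbf{Nets and polynomial hashing.}
In its simplest case, our gadget is the graph of a net in the sense of Bruck~\cite{Bruck}: two points of an affine plane are adjacent if their line has one of some prescribed directions.
Naming vertices by polynomials, and evaluating them at a point where few neighbors collide, is an idea from the distributed coloring algorithms of Linial~\cite{Linial} and Kuhn~\cite{Kuhn}.
We apply it to the graph of edited pairs.

\subsection{Our results}

In Section~\ref{sec:is} we give a new proof of the main theorem of~\cite{Bonnet}.

\begin{theorem}[{\cite[Theorem 5]{Bonnet}}]\label{thm:main}
For each of \pb{Independent Set}, \pb{Clique}, \pb{Vertex Cover}, \pb{Coloring}, and \pb{Clique Cover}, the hardness radius is $n^{\frac12-o(1)}$ under $\distd$, and $n^{\frac43-o(1)}$ under $\diste$.
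\end{theorem}

As in~\cite{Bonnet}, this holds whether or not a positive answer must come with a solution.
The algorithms are Bonnet's, and we include them for completeness.
Our contribution is the proof of the lower bounds.

The idea is to make the instance so insensitive to edits that a tiny gap suffices.
We substitute each vertex of the source graph by a gadget on $ab$ vertices, which has many partitions into $a$ cliques and many partitions into $b$ independent sets.
Two given vertices rarely lie in a common part.
So, whichever $m$ pairs are edited, some partition of the first kind has only $O(m/a)$ of them inside its parts, and some partition of the second kind has only $O(m/b)$.
We discard one vertex from each such pair.
The lower bounds are obtained by choosing $a$ and $b$ as in Table~\ref{tab:summary}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llcll}
\toprule
Problems & Distance & $(a,b)$ & Source of hardness & Statement\\
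\midrule
\pb{Ind.\ Set}, \pb{Clique}, \pb{Vertex Cover} & $\distd$ & $(p,p)$ & \pb{3-Coloring} & Theorem~\ref{thm:is}\\
 & $\diste$ & $(p^2,p)$ & \pb{3-Coloring} & Theorem~\ref{thm:is}\\
\pb{Coloring}, \pb{Clique Cover} & $\diste$ & $(p,p^2)$ & \pb{3-Coloring} & Theorem~\ref{thm:col-e}\\
 & $\distd$ & $(p,p)$ & PCP theorem & Theorem~\ref{thm:col-d}\\
\bottomrule
\end{tabular}
\caption{The four uses of the construction. Here $p$ is a large prime.}
\label{tab:summary}
\end{table}

The last row needs a constant gap, and any constant will do.
This is what the basic PCP theorem provides; see~\cite{Dinur,ABSSW} for accessible proofs of it.

Section~\ref{sec:ham} is an independent warm-up on robust reductions.
It replaces the longest proof of~\cite{Bonnet}, the lower bound $n^{1/2-o(1)}$ for Hamiltonicity, by a few lines that give the optimal exponent.
This answers \cite[Question~1]{Bonnet}.

\begin{theorem}\label{thm:ham}
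The hardness radius of \pb{Hamiltonian Cycle} under $\diste$ is $n^{1-o(1)}$.
\end{theorem}

\subsection{Open questions and potential future work}

We did not succeed in removing the PCP theorem from the last row of Table~\ref{tab:summary}.
There, the discarded vertices are too numerous to receive one new color each, and coloring them costs us a constant factor.

\begin{question}
Does Theorem~\ref{thm:col-d} have an elementary proof from the NP-hardness of \pb{3-Coloring}?
\end{question}

The degree of the polynomial size of our instances grows as $\beta$ tends to $0$, which leaves the lower-order factors undetermined.

\begin{question}
Is $\rel(\pb{Independent Set},\distd,n^{1/2}/\log^C n)$ NP-hard for some constant~$C$?
\end{question}

\section{Graph and set notation}\label{sec:prelim}

We write $V(G)$ for the vertex set of a graph $G$, and $G[S]$ for the subgraph induced by $S\subseteq V(G)$.
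The independence number and the chromatic number are $\alpha(G)$ and $\chi(G)$.
An \emph{$i$-subset} is a subset of size $i$.
For a prime $p$, the field with $p$ elements is $\F_p$.

On input $(G,k)$, the problems \pb{Independent Set}, \pb{Clique}, and \pb{Vertex Cover} ask for a set of $k$ vertices of the named kind.
The problems \pb{Coloring} and \pb{Clique Cover} ask for a partition of $V(G)$ into $k$ independent sets and into $k$ cliques, respectively, where $k\le|V(G)|$.

We use the NP-hardness of \pb{Hamiltonian Path} and of \pb{3-Coloring}~\cite{GJ}.
For Theorem~\ref{thm:col-d} only, we also use the PCP theorem~\cite{AS,ALMSS}, in the following form.

\begin{theorem}[Petrank~\cite{Petrank}]\label{thm:pcp}
For some $\varepsilon>0$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every assignment of three colors to the vertices leaves at least an $\varepsilon$ fraction of the edges monochromatic.
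\end{theorem}

\section{Hamiltonicity}\label{sec:ham}

We rely on the folklore fact that universal vertices join disjoint paths into a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
At radius $n$ (for $n\ge3$), an algorithm can add the missing edges of any spanning cycle.
For the lower bound, fix $\beta\in(0,1]$ and $\ell:=\lceil1/\beta\rceil$.
Let $J$ be a $\nu$-vertex instance of \pb{Hamiltonian Path}, and set $q:=(7\nu+12)^{\ell-1}$.

\medskip
\textbf{Construction of $G$.}
Take $7q$ disjoint copies of $J$, and add a set $U$ of $12q$ vertices, each adjacent to all the other vertices of $G$.
Then $n=(7\nu+12)^\ell$, so $n^{1-\beta}\le q$.

\medskip
\textbf{Correctness.}
Let $\diste(G,H)\le q$.
Suppose that $J$ has a Hamiltonian path.
Let $U'$ consist of the vertices of $U$ that are in no edited pair, so $|U'|\ge10q$.
The deletions cut the $7q$ copies of the path into at most $8q$ paths.
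Together with the at most $2q$ single vertices of $U\setminus U'$, they partition $V(H)\setminus U'$ into at most $10q$ paths of $H$.
Arrange these paths in a circle and distribute $U'$ among the gaps, leaving no gap empty.
This is a Hamiltonian cycle of $H$.

Conversely, take a Hamiltonian cycle of $H$, and remove from it the vertices of $U$ and the edges that are not in $G$.
At most $13q$ paths remain, and they partition the $7q$ copies of $J$.
As $13q<2\cdot7q$, some copy is covered by a single path.
\end{proof}

\section{Independent Set, Clique, Vertex Cover, and Coloring}\label{sec:is}

As noted in~\cite{Bonnet}, the five problems come down to two.
Complementing both $G$ and $H$ preserves the edited pairs, and exchanges \pb{Independent Set} with \pb{Clique}, and \pb{Coloring} with \pb{Clique Cover}.
Replacing $k$ by $n-k$, and a solution by its complement, exchanges \pb{Independent Set} with \pb{Vertex Cover}.
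It is thus enough to prove each bound for \pb{Independent Set} and for one of the two partition problems.

We begin with the algorithms.

\begin{theorem}[\cite{Bonnet}]\label{thm:algo}
If $\Pi$ is \pb{Independent Set} or \pb{Clique Cover}, then $\rel(\Pi,\distd,n^{1/2})$ and $\rel(\Pi,\diste,n^{4/3})$ are in \textup{FP}.
\end{theorem}
\begin{proof}
Set $h:=k-1$ for \pb{Independent Set} and $h:=k$ for \pb{Clique Cover}.
The instance is trivial unless $1\le h<n$.
Set $\tau:=n^{1/2}$ under $\distd$ and $\tau:=n^{2/3}$ under $\diste$.

If $h\le\tau$, make some $h+1$ vertices independent.
This takes at most $h$ edits per vertex and at most $h^2$ in total.
If $h>\tau$, split the vertices as evenly as possible into $h$ parts and complete each part to a clique.
This takes at most $n/h$ edits per vertex and at most $n^2/h$ in total.
In either case we stay within the radius.
The first outcome comes with a solution to \pb{Independent Set} and is negative for \pb{Clique Cover}, and the reverse holds for the second.
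\end{proof}

All our lower bounds start from the following problem.

\begin{lemma}\label{lem:source}
Fix $\rho\ge1$.
Given positive integers $c,s$ and a graph $K$ on $cs$ vertices, it is NP-hard to distinguish $\chi(K)\le c$ from $\alpha(K)<s/\rho$.
The case $\rho=1$ does not use Theorem~\ref{thm:pcp}.
\end{lemma}
\begin{proof}
Let $J$ be a graph with $m\ge1$ edges.
The vertices of the graph $L$ are the $6m$ ways of choosing an edge of $J$ and giving its ends distinct colors from $\{1,2,3\}$.
Two choices are adjacent if they disagree on the color of some vertex of $J$.

If $J$ has a proper $3$-coloring, the six colorings obtained by permuting its colors partition $V(L)$ into six independent sets.
On the other hand, an independent set of $L$ uses each edge at most once, and extends to a $3$-coloring of $J$ that is proper on the used edges.
So $\alpha(L)<m$ if $J$ is not $3$-colorable.
For $\rho=1$, take $(K,c,s):=(L,6,m)$.

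In the negative case of Theorem~\ref{thm:pcp}, the same argument gives $\alpha(L)\le(1-\varepsilon)m$.
For $\rho>1$, fix $r$ with $(1-\varepsilon)^r<1/\rho$.
Let $K$ have vertex set $V(L)^r$, two tuples being adjacent if they are adjacent in some coordinate.
A set is independent in $K$ exactly when its $r$ projections are independent in $L$.
Hence $\chi(K)\le\chi(L)^r$ and $\alpha(K)=\alpha(L)^r$, and we take $c:=6^r$ and $s:=m^r$.
\end{proof}

\textbf{Construction of $G$.}
Let $K$ be a $\nu$-vertex graph and $p\ge\max(\nu,9)$ be a prime.
Let $a:=p^i$ and $b:=p^j$, where $i,j\ge1$ and $i+j\le3$.
View $V(K)$ as a subset of $\F_p$, and partition $\F_p$ into two sets $A$ and $B$, each of size at least $p/3$.

The vertex set $V$ of $G$ consists of the polynomials over $\F_p$ of degree at most $i+j$ whose coefficient of $x^{i+j}$, called the \emph{label}, lies in $V(K)$.
Thus $n=\nu ab$.
Two distinct polynomials are adjacent if
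\begin{itemize}
\item their labels are adjacent in $K$, or
\item their labels are equal, and they agree on at least $i$ points of $A$.
\end{itemize}

The next lemma contains everything we need about $G$.

\begin{lemma}\label{lem:key}
Let $H$ be any graph on $V$, let $S\subseteq V$, and let $w(S)$ be $81$ times the number of edited pairs inside $S$. Then
\begin{enumerate}
\item[\textup{(i)}] if $S$ is independent in $H$, then $|S|\le a\,\alpha(K)+w(S)/a$;
\item[\textup{(ii)}] $H[S]$ becomes $b\,\chi(K)$-colorable after discarding at most $w(S)/b$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Pick a uniformly random $i$-subset of $A$, and group the polynomials of $S$ by their values on it.
There are at most $a$ groups.
Distinct vertices agree on at most three points, so they share a group with probability at most $(3/|A|)^i\le81/a$.
Hence, for some choice of the subset, at most $w(S)/a$ edited pairs lie inside groups.
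Discard one vertex from each of these pairs.
Now $G$ and $H$ coincide on every group.

Within a group, two polynomials with equal or adjacent labels are adjacent.
As $S$ is independent in $H$, the labels in a group are therefore distinct and form an independent set of $K$.
So each group has at most $\alpha(K)$ vertices left.

(ii) Do the same with a $j$-subset of $B$.
After discarding at most $w(S)/b$ vertices, we get at most $b$ groups, on each of which $G$ and $H$ coincide.
Consider two polynomials with the same label in the same group.
Their difference is nonzero, has degree less than $i+j$, and has $j$ roots in $B$.
It thus has fewer than $i$ roots in $A$, and the two polynomials are not adjacent.
So a proper coloring of $K$, applied to the labels, properly colors the group.
Use a separate set of $\chi(K)$ colors for each group.
\end{proof}

\textbf{Choice of $p$.}
Fix $\beta>0$ and $\ell:=\lceil1/\beta\rceil$.
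Given an instance $(K,c,s)$ of Lemma~\ref{lem:source}, set $\nu:=cs$ and $\eta:=1/(9\nu)$; in particular, $\eta s\le1/9$.
By Bertrand's postulate, there is a prime $p$ with
\[\eta^{-3\ell}\le p\le2\eta^{-3\ell}.\]
Both $p$ and $G$ can be computed in time polynomial in $\nu$.

As $n^{-\beta}\le\eta^3$, we have $81\,n^{\gamma-\beta}\le81\nu^2\eta^3(ab)^\gamma=\eta\,(ab)^\gamma$ for $\gamma\in\{\frac12,\frac43\}$.
We will take $ab=p^2$ under $\distd$, and $ab=p^3$ under $\diste$.
Therefore, for every $S\subseteq V$,
\begin{align}
w(S)&\le\eta p\,|S| &&\text{if } \distd(G,H)\le n^{\frac12-\beta},\label{eq:d}\\
w(S)&\le\eta p^4 &&\text{if } \diste(G,H)\le n^{\frac43-\beta}.\label{eq:e}
\end{align}
In the three proofs below, $H$ is an arbitrary graph within the stated radius of $G$.
We choose a threshold $k$, and check that $(H,k)$ is positive if $\chi(K)\le c$ and negative if $\alpha(K)<s/\rho$.

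\begin{theorem}\label{thm:is}
For every $\beta>0$, the problems $\rel(\pb{Independent Set},\distd,n^{\frac12-\beta})$ and $\rel(\pb{Independent Set},\diste,n^{\frac43-\beta})$ are NP-hard.
\end{theorem}
\begin{proof}
Take $\rho:=1$, with $(a,b):=(p,p)$ under $\distd$ and $(a,b):=(p^2,p)$ under $\diste$.
Set $k:=\lceil(s-\frac12)a\rceil$.

Suppose that $\chi(K)\le c$.
Both \eqref{eq:d} and \eqref{eq:e} give $w(V)/b\le\eta n$.
Taking a largest color class in Lemma~\ref{lem:key}(ii), we get
\[\alpha(H)\ge\frac{(1-\eta)n}{cb}=(s-\eta s)a>(s-\tfrac12)a,\]
so $\alpha(H)\ge k$.

Suppose that $\alpha(K)\le s-1$, and let $S$ be any set of $k$ vertices.
As $k\le sa$, both \eqref{eq:d} and \eqref{eq:e} give $w(S)/a\le\eta sa$.
Since $(s-1+\eta s)a<k$, Lemma~\ref{lem:key}(i) shows that $S$ is not independent in $H$.
\end{proof}

For \pb{Coloring} under $\diste$, we swap the values of $a$ and $b$.

\begin{theorem}\label{thm:col-e}
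For every $\beta>0$, the problem $\rel(\pb{Coloring},\diste,n^{\frac43-\beta})$ is NP-hard.
\end{theorem}
\begin{proof}
Take $\rho:=1$, $(a,b):=(p,p^2)$, and $k:=\lfloor(c+\eta)b\rfloor$.

Suppose that $\chi(K)\le c$.
By \eqref{eq:e}, Lemma~\ref{lem:key}(ii) colors all but at most $\eta b$ vertices of $H$ with $cb$ colors.
Giving a new color to each remaining vertex shows that $\chi(H)\le k$.

Suppose that $\alpha(K)\le s-1$.
If $H$ had a proper $k$-coloring, summing Lemma~\ref{lem:key}(i) over its color classes would give
\[n\le k(s-1)a+w(V)/a\le(c+\eta)(s-1)ab+\eta ab=n-(c-\eta s)ab<n.\qedhere\]
\end{proof}

Under $\distd$, we color the discarded vertices by applying the lemma again.

\begin{theorem}\label{thm:col-d}
For every $\beta>0$, the problem $\rel(\pb{Coloring},\distd,n^{\frac12-\beta})$ is NP-hard.
\end{theorem}
\begin{proof}
Let $t:=6\ell+1$, which depends only on $\beta$.
Take $\rho:=2t$, $(a,b):=(p,p)$, and $k:=tcp$.
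Note that $k\le n$, as $t\le p$.

Suppose that $\chi(K)\le c$.
By \eqref{eq:d}, Lemma~\ref{lem:key}(ii) colors all but at most an $\eta$ fraction of any vertex set with $cp$ colors.
Apply it $t$ times to the set of uncolored vertices, each time with new colors.
Since $n=\nu p^2\le4\nu\eta^{-6\ell}<\eta^{-t}$, no vertex is left, and $\chi(H)\le k$.

Suppose that $\alpha(K)<s/(2t)$.
By \eqref{eq:d} and Lemma~\ref{lem:key}(i), every independent set $S$ of $H$ satisfies $|S|\le p\,\alpha(K)+\eta|S|$.
Hence $|S|\le2p\,\alpha(K)<ps/t=n/k$, and $\chi(H)>k$.
\end{proof}

Together, Theorems~\ref{thm:algo}, \ref{thm:is}, \ref{thm:col-e}, and~\ref{thm:col-d} prove Theorem~\ref{thm:main}.

\end{document}
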